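\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{Measuring Fractional Noise from Cuts and Sparse Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, up to constant factors, the smallest error with which a negative Hurst exponent $H$ can be measured from $n$ points of a Gaussian surface whose short-distance structure is unknown. The points may fill a section of any dimension, be placed freely in advance, or be chosen one by one in response to the data. A single cut through a two-dimensional surface determines $H$ also below $-1/2$, where its spectrum looks white. For $H>-3/4$ it is more accurate than a square with equally many points. A sparse grid read in two rounds is optimal among all schemes, and fixing the points in advance costs exactly a logarithm. The optimum can be reached on one line if and only if $H>-1/2$.

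\vspace{0.3cm}\noindent
PACS number(s): 05.40.-a, 02.50.-r, 47.53.+n
\end{abstract}
\maketitle

Rough surfaces are mostly measured one profile at a time. The profiles are used to find the Hurst exponent $H$, which states that heights rescale by $\lambda^H$ when lengths rescale by $\lambda$. For $0<H<1$ this practice is well tested \cite{svr95,gsp12}. However, fields governed by the local slope, such as the stress between rough elastic blocks \cite{hsbo00}, are fractional noises with $H<0$.

Hansen, Schmittbuhl and Batrouni \cite{hsb01} found that profiles then become misleading. If a two-dimensional surface has power spectrum $|k|^{-2-2H}$, the spectrum of a cut flattens to that of white noise once $H$ drops below $-1/2$. They concluded that cuts cannot reveal the correlations in this range, and that the analysis must be done in two dimensions.

In this letter we find how much a cut, or any other choice of $n$ points, can reveal about $H$. We prove upper bounds with an explicit estimator, and matching lower bounds for all estimators.

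A surface is here a centered stationary Gaussian field $h$ on $\Z^d$ with covariance $C(x)=\langle h(0)h(x)\rangle$. Throughout, $\alpha=-2H>0$. We call the surface {\it admissible} with exponent $H$ if, for some amplitude $a\in[1/K,K]$,
\begin{equation}\label{class}
C(0)\le K,\qquad \bigl|C(x)-a|x|^{-\alpha}\bigr|\le K|x|^{-\alpha-\beta}\quad(x\ne0).
\end{equation}
The correction-to-scaling exponent $\beta>0$ is given. The amplitude and the correction itself are unknown, and $H$ is only known to lie in a compact interval $\cH\subset(-\infty,0)$ of positive length. We take $K$ larger than a constant $K_0(d,\beta,\cH)$, and $n$ large. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d,\beta,K$ and $\cH$.

The Fourier model of Ref.~\cite{hsb01}, taken on the infinite lattice with spectrum $|k|^{\alpha-2}$ on $[-\pi,\pi]^2$ and $0<\alpha<2$, satisfies Eq.~(\ref{class}) for $\beta\le2-\alpha$ and large $K$. To see this, split the spectrum with a smooth cutoff around the origin. The inner part contributes $a|x|^{-\alpha}$ and a rapidly decaying term. The outer part is smooth and has equal values on opposite edges, so two integrations by parts show that it contributes $O(|x|^{-2})$.

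Knowing only the spectrum at small $k$ would not be enough. For $1<\alpha<2$, the integral $g(k_1)$ of the inner part over $k_2$ is bounded. Add $[\sup g-g(k_1)]\,\omega(k_2)$ to the inner part, where $\omega\ge0$ is even, has unit integral and vanishes near $0$. The resulting spectrum equals $|k|^{\alpha-2}$ near the origin, yet every row of the surface is exactly white noise.

A measurement scheme reads at most $n$ sites in a section $\Z^m\subset\Z^d$ and returns an estimate $\hat H$. The case $m=1$ is a line, and $m=d$ is no restriction at all. A {\it dense} scheme reads a cube of $n=L^m$ adjacent sites. A {\it fixed} scheme reads any set chosen in advance. A {\it sequential} scheme may choose each site, possibly at random, from the values already seen. We say that $\varepsilon_n(H)$ is the {\it optimal error} for a type of scheme if
\begin{equation}\label{risk}
\inf_{\rm schemes}\ \sup_{H\in\cH}\ \sup_{h\ {\rm admissible}}\
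\frac{\langle(\hat H-H)^2\rangle}{\varepsilon_n(H)^2}\asymp1 .
\end{equation}
The answer is expressed through the function
\begin{equation}\label{G}
G(r)=1+\alpha\int_1^r t^{\alpha-m-1}\,dt ,\qquad r\ge1 .
\end{equation}
We prove three statements, for all $1\le m\le d$.

\medskip\noindent
(A) {\it For dense schemes the optimal error is $r^{-\beta}$, where $r$ solves}
\begin{equation}\label{rA}
r^{2\beta+m}\,G(r)^2=n .
\end{equation}
(B) {\it For sequential schemes it is $r^{-\beta}$, where $r$ solves}
\begin{equation}\label{rB}
r^{2\beta+\alpha}\,G(r)=n .
\end{equation}
{\it Two rounds of measurement suffice.}

\medskip\noindent
(C) {\it For fixed schemes and $\cH\subset(-m/2,0)$ it is $(n/\ln n)^{-\beta/(2\beta+\alpha)}$.}

\medskip
These statements hold however short the interval $\cH$ is. Statements (A) and (B) are uniform across $H=-m/2$, so they also describe the crossover there. At a given $H$ they read
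\begin{equation}\label{table}
\begin{array}{l|ccc}
 & H>-m/2 & H=-m/2 & H<-m/2\\ \hline
\mbox{dense} & \ n^{-\beta/(2\beta+m)}\ & \ (n/\ln^2n)^{-\beta/(2\beta+m)}\ & \ n^{-\beta/(2\beta-4H-m)}\\
\mbox{sequential} & n^{-\beta/(2\beta-2H)} & (n/\ln n)^{-\beta/(2\beta+m)} & \ n^{-\beta/(2\beta-4H-m)}
\end{array}
\end{equation}

The entry $n^{-\beta/(2\beta+1)}$ for a dense line with $H>-1/2$ is the counterpart of the optimal rate that Giraitis, Robinson and Samarov found for long-memory time series under a spectral assumption \cite{grs97}; see also Ref.~\cite{s10}. Hall, Koul and Turlach \cite{hkt97} obtained rates for real-space estimators on a line, and noted their advantage for correlations of moderate range. The idea of reading the exponent from the covariance is therefore not ours. Restrictions of continuum fractional fields to subspaces are treated in Ref.~\cite{lssw16}. The placement of sites has been studied for parametric covariance models \cite{zs05}, recently with information bounds valid for every set of points in a bounded domain \cite{c26}. Sequential sensing has been studied for locating a correlated subset of coordinates \cite{cls14}. To our knowledge, the sharp bounds at and below $H=-m/2$, and the optimal errors over all schemes in (B) and (C), are new.

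We will often use the companion of $G$,
\begin{equation}\label{F}
F(r)=r^{m-\alpha}G(r)=1+m\int_1^r t^{m-\alpha-1}\,dt .
\end{equation}
Both functions increase. The ratio $F(r)/r^m$ is the mean of $\max(1,|x|)^{-\alpha}$ over a ball of radius $r$ in $\mathbb R^m$, and so it decreases. Hence, for $\lambda\ge1$,
\begin{equation}\label{doubling}
1\le F(r)\le r^m,\qquad F(\lambda r)\le\lambda^mF(r),\qquad G(\lambda r)\le\lambda^\alpha G(r).
\end{equation}
In particular, the solutions of Eqs.~(\ref{rA}) and (\ref{rB}) lie between a positive power of $n$ and $n^{1/(2\beta)}$.

We begin with the estimator. It correlates averages over {\it different} blocks, so that the white background does not enter its mean. Choose an integer block size $R$ and a nonempty pattern $P\subset\{0,\dots,R-1\}^m$. Let $e_1$ be the first lattice vector, and for $u\in\Z^m$ set
\begin{equation}\label{T}
U_u=\frac1{|P|}\sum_{x\in P}h(Ru+x),\qquad
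W_u=\sum_{i=0}^m(-1)^i\binom mi U_{u+ie_1},\qquad
T=\frac{(-1)^m}{J^m}\sum_{u\in\{0,\dots,J-1\}^m}W_uW_{u+qe_1}.
\end{equation}
Taking differences is a standard way of decorrelating the terms \cite{il97}. The integer $q$ is a constant fixed below. Let $T_2$ be the same expression for the dilated field $x\mapsto h(2x)$. Our estimate is
\begin{equation}\label{est}
\hat H=\tfrac12\log_2(T_2/T),
\end{equation}
moved to the nearest point of $\cH$, or set to any point of $\cH$ if the logarithm is undefined.

We take for $J$ the largest integer with $2^m|P|(J+m+q)^m\le n$. Then at most $n$ sites are read. If $P$ is the full block and $n=L^m$, they all lie in the cube of side $L$. Provided that $n/|P|$ is large, $J^m\asymp n/|P|$. We claim that, for each fixed $p\ge2$ and with a constant depending also on $p$,
\begin{equation}\label{upper}
\langle|\hat H-H|^p\rangle^{1/p}\lesssim R^{-\beta}+\cE\sqrt{\frac{|P|}n},
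\qquad
\cE=\frac{R^\alpha}{|P|^2}\sum_{x,y\in P}(1+|x-y|)^{-\alpha}.
\end{equation}
Note that $\cE\gtrsim1$.

Let $\gamma(u)=\langle W_0W_u\rangle$. By Eq.~(\ref{class}) and the Cauchy--Schwarz inequality, $|\gamma(u)|\lesssim R^{-\alpha}\cE$ for all $u$. For $|u|\ge4m$, the covariance enters $\gamma(u)$ only at points $Rz$ with $|z-u|\le2m$. The two differences of order $m$ combine into a central difference of order $2m$, which is an average of the derivative of that order. Therefore
\begin{equation}\label{gamma}
(-1)^m\gamma(u)=aR^{-\alpha}D(u)+O\bigl(R^{-\alpha-\beta}|u|^{-\alpha-\beta}\bigr),
\end{equation}
where $D(u)$ is an average of $\partial_1^{2m}|z|^{-\alpha}$ over points with $|z-u|\le2m$. In particular $|D(u)|\lesssim|u|^{-\alpha-2m}$. This derivative is homogeneous and equals $\alpha(\alpha+1)\cdots(\alpha+2m-1)>0$ at $z=e_1$. We can thus fix $q\ge4m$, depending only on $m$ and $\cH$, such that $D(qe_1)\asymp1$.

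With $\mu=aR^{-\alpha}D(qe_1)$, Eq.~(\ref{gamma}) gives $\langle T\rangle=\mu[1+O(R^{-\beta})]$. Wick's theorem gives
\begin{equation}
\Var T\le\frac2{J^m}\sum_{|u|_\infty\le J+q}\gamma(u)^2
\lesssim R^{-2\alpha}\left(\frac{\cE^2}{J^m}+R^{-2\beta}\right).
\end{equation}
So the $L^2$ norm of $T/\mu-1$ is bounded by the right side of Eq.~(\ref{upper}). The same holds for its $L^p$ norm, since for a polynomial of degree two in Gaussian variables this is at most $p-1$ times the $L^2$ norm \cite{j97}. The argument applies equally to $T_2$, with $\mu$ replaced by exactly $\mu_2=2^{2H}\mu$. Finally,
\[
|\hat H-H|\lesssim|T/\mu-1|+|T_2/\mu_2-1| .
\]
When both terms are below $1/2$ this follows from Eq.~(\ref{est}), and otherwise from the boundedness of $\cH$. This proves Eq.~(\ref{upper}).

Now let $P$ be the grid $s\Z^m\cap[0,R)^m$ of spacing $s\le R$. Then $|P|\asymp(R/s)^m$. The sum over $y$ in $\cE$ is at most a constant times $1+s^{-\alpha}F(R/s)$, so
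\begin{equation}\label{energy}
\cE\lesssim R^\alpha/|P|+G(R/s).
\end{equation}
We take $R=\lceil r\rceil$. For (A) we use $s=1$, which gives $|P|\asymp r^m$ and $\cE\lesssim G(r)$. For (B) we use
\begin{equation}\label{spacing}
s=\lceil F(r)^{1/m}\rceil ,
\end{equation}
which gives $|P|\asymp r^\alpha/G(r)$ and again $\cE\lesssim G(r)$. In both cases $n/|P|\gtrsim r^{2\beta}$ is large. By Eq.~(\ref{rA}) or (\ref{rB}), the right side of Eq.~(\ref{upper}) is of order $r^{-\beta}$.

These choices depend on the unknown $H$, and we remove this dependence with a pilot estimate. Use $s=1$ and $R=\lceil n^\eta\rceil$, with $\eta>0$ so small that the right side of Eq.~(\ref{upper}) is a negative power of $n$ throughout $\cH$. By Markov's inequality with large $p$, the pilot is within $1/\ln n$ of $H$, except with probability $O(1/n)$. Round it to the nearest point $H'$ of a net in $\cH$ with mesh $1/\ln n$, and report the estimate tuned to $H'$.

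If $|H'-H|\le2/\ln n$, then $t^{-2H'}\asymp t^{-2H}$ for $1\le t\le n^{1/(2\beta)}$. The left sides of Eqs.~(\ref{rA}) and (\ref{rB}) grow at least as fast as $r^{2\beta}$. Hence $r$, $s$ and $|P|$ change only by constant factors, and the estimate tuned to $H'$ still has mean square error $O(r^{-2\beta})$. Only a bounded number of net points lie this close to $H$. The mean square error of the selected estimate is at most the sum of theirs, plus $O(1/n)$, and $1/n\le r^{-2\beta}$. No independence between the pilot and the final estimate is needed.

This proves the upper bound in (A), where all estimates use the same cube. It also proves the one in (B), where we spend $n/2$ sites on each round. For (C), we spend $n/2$ sites on the pilot and read in advance the grids of all $O(\ln n)$ net points, each with a budget of order $n/\ln n$. Since $G\asymp1$ when $\cH\subset(-m/2,0)$, the stated error follows.

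To show that nothing does better, we need model surfaces with different exponents that are hard to tell apart. As in Ref.~\cite{grs97}, we alter the exponent only beyond a crossover length $r$. Let $\phi$ be the convolution square of a smooth, nonnegative, radial function supported in the ball of radius $1/2$ in $\mathbb R^d$, normalized by $\phi(0)=1$. Then $\phi$ is positive definite, $0\le\phi\le1$, $1-\phi(x)\lesssim|x|^2$, and $\phi$ vanishes for $|x|\ge1$. Take $H$ in the upper half of $\cH$, and define covariances on $\Z^d$ by
\begin{equation}\label{model}
C_\theta(x)=\delta_{x,0}+\int_1^\infty w(t)\,\phi(x/t)\,\frac{dt}{t^{1+\alpha}},
\qquad w(t)=\min\{1,(r/t)^\theta\}.
\end{equation}
Here $0\le\theta\le\theta_1=c\,r^{-\beta}$, and $c\le1$ is a small constant.

These surfaces are admissible. Indeed, put $a_0(\alpha)=\int_1^\infty\phi(e_1/t)\,t^{-1-\alpha}dt$. For $x\ne0$,
\begin{equation}
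C_\theta(x)=r^\theta a_0(\alpha+\theta)\,|x|^{-\alpha-\theta}
-\int_1^r\bigl[(r/t)^\theta-1\bigr]\phi(x/t)\,\frac{dt}{t^{1+\alpha}} .
\end{equation}
The last integral vanishes for $|x|\ge r$. We have $r^\theta\asymp1$, and
\[
(r/t)^\theta-1\le\theta r^\theta\ln(r/t)\lesssim\theta\,(r/t)^\beta\le t^{-\beta}.
\]
For $|x|<r$ the integral is therefore $O(|x|^{-\alpha-\beta})=O(|x|^{-\alpha-\theta-\beta})$. These constants do not involve $K$. So Eq.~(\ref{class}) holds with exponent $H-\theta/2$ once $K\ge K_0$.

We use the standard two-point argument \cite{t09}. We may suppose that the scheme stays in a finite box $V\subset\Z^m$. Forcing it to stay in a large enough box changes its outcome with arbitrarily small probability, both for $\theta=0$ and for $\theta=\theta_1$. Let $\Sigma$ be the covariance matrix of $h$ on $V$, let a prime denote $\partial/\partial\theta$, and put
\begin{equation}
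\xi=\Sigma^{-1/2}h,\qquad A=\Sigma^{-1/2}\Sigma'\Sigma^{-1/2},\qquad
X=\tfrac12(\xi^TA\xi-\tr A).
\end{equation}
The variable $X$ is the $\theta$-derivative of the logarithm of the density of $h$. The Fisher information of the data is $\cI=\Var\langle X|{\rm data}\rangle$.

For any event determined by the data, the $\theta$-derivative of its probability is the covariance of its indicator with $\langle X|{\rm data}\rangle$. This is at most $\sqrt{\cI}/2$ in absolute value. Suppose that
\begin{equation}\label{goal}
\cI\lesssim r^{2\beta}\qquad\mbox{for all }0\le\theta\le\theta_1 .
\end{equation}
For small $c$, the probability of the event $|\hat H-H|\ge\theta_1/4$ then changes by at most $1/2$ between $\theta=0$ and $\theta=\theta_1$. On one of these two surfaces, the error is at least $\theta_1/4$ with probability at least $1/4$. Their exponents differ by less than $1/\ln n$, so their values of $\varepsilon_n$ are comparable. Each lower bound thus reduces to Eq.~(\ref{goal}), with the appropriate $r$.

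The difficulty with a sequential scheme is that it may steer towards places where the field happens to be informative. We handle this by the missing-information principle \cite{l82}, bounding what the data leave unknown. Let $S$ be the random set of sites read, and let a subscript $S$ denote restriction to $S$. We include any random seed in the data. Whether a given sequence of sites is chosen depends only on the seed and on the values at those sites. Conditioning on the data therefore acts as if $S$ had been fixed. It leaves $\xi$ Gaussian with covariance $I-Q$, where $Q$ is the orthogonal projection onto the span of the columns of $\Sigma^{1/2}$ indexed by $S$.

The conditional variance of $X$ is then $\frac12\tr\{[A(I-Q)]^2\}$ plus a nonnegative term from the conditional mean of $\xi$. Since $\Var X=\frac12\tr A^2$ and $\tr[(AQ)^2]\ge0$, the law of total variance gives
\begin{equation}\label{missing}
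\cI\le\tfrac12\bigl\langle\tr A^2-\tr\{[A(I-Q)]^2\}\bigr\rangle
\le\langle\tr A^2Q\rangle
=\bigl\langle\tr\,\Sigma_S^{-1}(\Sigma'\Sigma^{-1}\Sigma')_S\bigr\rangle .
\end{equation}
The measured values now enter only through the set $S$.

Let $f(k)$ be the power spectrum of $C_\theta$ restricted to $\Z^m$. Integrals over $k$ run over $[-\pi,\pi]^m$ with total mass one, and $\hat u(k)=\sum_xu(x)e^{-ik\cdot x}$. The Cauchy--Schwarz inequality gives
\[
u^T\Sigma'\Sigma^{-1}\Sigma'u=\sup_v\frac{(v^T\Sigma'u)^2}{v^T\Sigma v}\le\int|\hat u|^2\,\frac{f'^2}f\,dk .
\]
Inserting this in Eq.~(\ref{missing}), we obtain for every sequential scheme
\begin{equation}\label{key}
\cI\le\int\frac{f'(k)^2}{f(k)}\,\langle\Gamma_S(k)\rangle\,dk,\qquad
\Gamma_S(k)=\sum_{x,y\in S}e^{-ik\cdot x}(\Sigma_S^{-1})_{xy}\,e^{ik\cdot y}.
\end{equation}

To evaluate this bound, put $\phi_t(k)=\sum_{x\in\Z^m}\phi(x/t)e^{-ik\cdot x}$. Then
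\begin{equation}
f=1+\int_1^\infty w(t)\,\phi_t\,\frac{dt}{t^{1+\alpha}},\qquad
f'=-\int_r^\infty\ln(t/r)\,w(t)\,\phi_t\,\frac{dt}{t^{1+\alpha}} .
\end{equation}
The restriction of $\phi$ to $\mathbb R^m$ has a nonnegative, rapidly decreasing Fourier transform, which is bounded below on the unit ball. By Poisson summation, for $t\ge1$,
\begin{equation}\label{poisson}
0\le\phi_t(k)\lesssim t^m(1+t|k|)^{-2m},\qquad
\phi_t(k)\gtrsim t^m\quad\mbox{if }t|k|\le1 .
\end{equation}
Given $t\ge1$, keep in $f$ only the scales below $\rho=\min\{t,\max(1,1/|k|)\}$. Since $w$ is nonincreasing, this gives $f\gtrsim w(t)F(\rho)$. Since $t/\rho\le1+t|k|$, Eq.~(\ref{doubling}) yields
\begin{equation}\label{flow}
f(k)\gtrsim w(t)\,F(t)\,(1+t|k|)^{-m}.
\end{equation}
For $t\ge r$, Eqs.~(\ref{poisson}) and (\ref{flow}) give
\[
\int\frac{[w(t)\,t^{-\alpha}\phi_t]^2}{f}\,(1+r|k|)^m\,dk
\lesssim\frac{t^{2m-2\alpha}}{F(t)}\int\frac{dk}{(1+t|k|)^{2m}}
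\lesssim\frac{t^{-\alpha}}{G(t)}\le\frac{t^{-\alpha}}{G(r)} .
\]
Minkowski's inequality in the variable $t$ now shows that
\begin{equation}\label{integral}
\int\frac{f'^2}f\,(1+r|k|)^m\,dk
\lesssim\frac1{G(r)}\left[\int_r^\infty\ln(t/r)\,\frac{dt}{t^{1+\alpha/2}}\right]^2
\lesssim\frac{r^{-\alpha}}{G(r)} .
\end{equation}

For any $S$ we have $\Sigma_S\ge I$, and so $\Gamma_S\le n$. Equations (\ref{key}) and (\ref{integral}) give $\cI\lesssim nr^{-\alpha}/G(r)$. With $r$ from Eq.~(\ref{rB}), this is Eq.~(\ref{goal}), and (B) is proved.

For (A), $S$ is the cube $\{0,\dots,L-1\}^m$, and Eq.~(\ref{rA}) implies $r\le L$. Here $\Gamma_S(k)$ is the supremum of $|\hat u(k)|^2/\int|\hat u|^2f$ over complex $u$ supported in $S$. Let $\chi(x)=\chi_0(x/L)$, where $\chi_0$ is smooth, compactly supported and equal to one on $[0,1]^m$. Since $u=u\chi$, we have $\hat u=\hat u*\hat\chi$, and the Cauchy--Schwarz inequality gives
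\[
\Gamma_S(k)\le\int\frac{|\hat\chi(k-k')|^2}{f(k')}\,dk' .
\]
With distances measured on the torus, $|\hat\chi(k)|\lesssim L^m(1+L|k|)^{-2m}$. Equation (\ref{flow}) at $t=r$ gives $1/f(k')\lesssim(1+r|k|)^m(1+L|k-k'|)^m/F(r)$. Hence
\begin{equation}
\Gamma_S(k)\lesssim n\,(1+r|k|)^m/F(r).
\end{equation}
Equations (\ref{key}) and (\ref{integral}) now give $\cI\lesssim nr^{-m}/G(r)^2=r^{2\beta}$, and (A) is proved.

There remains the lower bound in (C). The reason for it is that the neighborhood of a site can have the right density only for a narrow range of exponents. Fix $S$, and put $n_*=n/\ln n$ and $r=n_*^{1/(2\beta+\alpha)}$. We let $\alpha$ vary over the interval $[\alpha_1,\alpha_2]$ that corresponds to the upper half of $\cH$. It suffices to find one $\alpha$ for which Eq.~(\ref{goal}) holds.

For $j\ge1$, define matrices on $S$ by
\begin{equation}
(B_j)_{xy}=\int_{2^{j-1}r}^{2^jr}\phi\Bigl(\frac{x-y}t\Bigr)\frac{dt}{t^{1+\alpha}},
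\qquad M_j=I-(I+B_j)^{-1}.
\end{equation}
Let $\tilde B_j\le B_j$ be the same integral with the extra weight $w(t)$. Then $\Sigma_S\ge I+\tilde B_j$, and $-\Sigma_S'=\sum_j\Delta_j$ with $0\le\Delta_j\le j\tilde B_j$. The Hilbert--Schmidt norm $\|\cdot\|$ is monotone on positive matrices, so
\[
\|\Sigma_S^{-1/2}\Delta_j\Sigma_S^{-1/2}\|
\le j\,\|\tilde B_j^{1/2}\Sigma_S^{-1}\tilde B_j^{1/2}\|
\le j\,\|I-(I+\tilde B_j)^{-1}\|\le j\,\|M_j\| .
\]
For a fixed set, $\cI=\frac12\|\Sigma_S^{-1/2}\Sigma_S'\Sigma_S^{-1/2}\|^2$. Thus, for every $\theta$,
\begin{equation}\label{bands}
\sqrt{\cI}\le\sum_{j\ge1}j\,\|M_j\| .
\end{equation}

Fix $j$ and $x\in S$, and write $t=2^jr$. Let $N(\rho)\ge1$ be the number of sites of $S$ within distance $\rho$ of $x$. From $M_j^2\le B_j^2$ we get $(M_j^2)_{xx}\lesssim t^{-2\alpha}N(t)$. From $M_j^2\le M_j$ we get
\[
(M_j^2)_{xx}\le(M_j)_{xx}=\min_v\bigl[\,|v|^2+(1_x-v)^TB_j(1_x-v)\bigr],
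\]
where $1_x$ is the indicator vector of $x$. Take for $v$ the uniform probability on the $N(\rho)$ sites. The first term is then $1/N(\rho)$. By convexity and $1-\phi(z)\lesssim|z|^2$, the second is $O(t^{-\alpha}\rho^2/t^2)$. So, for every $\rho>0$,
\begin{equation}\label{site}
t^\alpha(M_j^2)_{xx}\lesssim
\min\left\{\frac{N(t)}{t^\alpha},\ \frac{t^\alpha}{N(\rho)}+\frac{\rho^2}{t^2}\right\}.
\end{equation}

As $\alpha$ grows, $t=t(\alpha)$ decreases while $t^\alpha$ increases. More precisely, with $\kappa=\min(1,2\beta)/(2\beta+\alpha_2)^2$ and $\alpha<\alpha'$,
\begin{equation}\label{drift}
\frac{t(\alpha')}{t(\alpha)}\le n_*^{-\kappa(\alpha'-\alpha)},\qquad
\frac{t(\alpha)^\alpha}{t(\alpha')^{\alpha'}}\le n_*^{-\kappa(\alpha'-\alpha)} .
\end{equation}
Let $\alpha_x$ be the supremum of those $\alpha$ for which $N(t)\ge t^\alpha$, or $\alpha_1$ if there are none. For $\alpha>\alpha_x$, Eq.~(\ref{drift}) bounds the first entry of Eq.~(\ref{site}) by $n_*^{-\kappa(\alpha-\alpha_x)}$. For $\alpha<\alpha_x$, use the second entry with $\rho=t(\alpha')$, where $\alpha<\alpha'<\alpha_x$. Then $N(\rho)\ge\rho^{\alpha'}$, and we may let $\alpha'$ tend to $\alpha_x$. In both cases
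\begin{equation}
t^\alpha(M_j^2)_{xx}\lesssim n_*^{-\kappa|\alpha-\alpha_x|}.
\end{equation}
The integral of the right side over $\alpha$ is $O(1/\ln n)$. Summing over $x$ gives $\int r^\alpha\|M_j\|^2d\alpha\lesssim2^{-j\alpha_1}n_*$, and Minkowski's inequality gives
\begin{equation}
\int_{\alpha_1}^{\alpha_2}r^\alpha\Bigl(\sum_{j\ge1}j\,\|M_j\|\Bigr)^2d\alpha\lesssim n_* .
\end{equation}
By Eq.~(\ref{bands}), there is an $\alpha$ for which $\cI\lesssim n_*r^{-\alpha}=r^{2\beta}$ for every $\theta$. This proves (C).

A first lesson, for two-dimensional surfaces with $-1<H<0$, is that a cut with a flat spectrum still determines $H$. Below $H=-1/2$ its optimal error is $n^{-\beta/(2\beta-4H-1)}$, against $n^{-\beta/(2\beta+2)}$ for a square with the same number of sites. The cut is the more accurate of the two down to $H=-3/4$.

A second lesson is that the threshold of Ref.~\cite{hsb01} has an exact meaning for all methods of measurement. By Eq.~(\ref{table}), suitably spaced points on one line reach the optimal error of the whole plane, $n^{-\beta/(2\beta-2H)}$, if and only if $H>-1/2$. Staying on the line costs a logarithm at $H=-1/2$ and a power of $n$ below it. Cuts through independent copies of the surface do not help: $\Sigma$ is then block diagonal, and Eq.~(\ref{missing}) gives the same bound as for one line.

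Parallel cuts through the {\it same} surface do help, if they are correlated with each other. For $-1<H<-1/2$, take $m=2$ and $r=n^{1/(2\beta+\alpha)}$. Let $P$ consist of full rows with spacing $s=\lceil r^{2-\alpha}\rceil$, and let $R\asymp r$ be a multiple of $s$. Then $|P|\asymp r^\alpha$. A row at distance $is$ contributes $O((1+is)^{1-\alpha})$ to the sum over $y$ in $\cE$, and the total is $O(1+R^{2-\alpha}/s)=O(1)$. Hence $\cE\asymp1$, and Eq.~(\ref{upper}) gives the optimal error of the plane. Reading the rows completely costs only a constant factor in $n$. Ordinary profiles are therefore sufficient, provided that they are recorded a distance of order $r^{2+2H}$ apart and analyzed together.

These conclusions concern Gaussian surfaces with a known $\beta$, and they count the sites read rather than the area spanned. The sharp constants in Eq.~(\ref{risk}) remain to be found.

\end{document}
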